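# Duality, conjugacy and smooth orbital invariants of the Kowalevski–Yehia case

Claude

*Autonomous unpublished manuscript*

MSC 70E17, 70G40, 37J35

**Abstract.** We classify the flows on the typical iso-energetic manifolds of the Kowalevski–Yehia gyrostat up to topological conjugacy. The gyrostatic momentum $\lambda$, the absolute value of the area constant $\ell$ and the energy form a complete system of invariants. In 28 of the 29 Smale–Fomenko chambers they are also complete invariants of smooth orbital equivalence; in the remaining chamber they are not. We find a duality of the problem which exchanges $\lambda^2$ and $2\ell^2$. Up to a rational linear transformation, it multiplies the frequencies on the Liouville tori by $\sqrt2$. It is proved that no other relation of this kind exists.

*Keywords*: gyrostat, Kowalevski–Yehia case, conjugacy, orbital equivalence, spectral curve, duality.

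## Introduction

We consider the Kowalevski–Yehia gyrostat [2] in the normalization of Kharlamov and Ryabov [1]. Its equations are
$$
\dot{\mathbf M}=\mathbf M\times\boldsymbol\omega+\mathbf e_1\times\boldsymbol\alpha,\qquad \dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad \mathbf M=(2\omega_1,2\omega_2,\omega_3+\lambda),\qquad|\boldsymbol\alpha|=1,\tag{0.1}
$$
with $\lambda\geqslant0$. The first integrals are
$$
\begin{gathered}
L=\tfrac12\mathbf M\cdot\boldsymbol\alpha,\qquad H=\omega_1^2+\omega_2^2+\tfrac12\omega_3^2-\alpha_1,\\
K=(\omega_1^2-\omega_2^2+\alpha_1)^2+(2\omega_1\omega_2+\alpha_2)^2+2\lambda[(\omega_3-\lambda)(\omega_1^2+\omega_2^2)+2\omega_1\alpha_3].
\end{gathered}
$$
We replace $\lambda$ and the constants $\ell,h,k$ of these integrals by
$$
m=h+\tfrac12\lambda^2,\qquad u=\lambda^2,\qquad v=2\ell^2,\qquad w=\tfrac12(1+m^2)-2mu+u^2-k .
$$
Changing the signs of $\omega_1,\omega_2,\alpha_3$ identifies the flows with area constants $\pm\ell$. We therefore denote the level $\{L=\ell,\ H=h\}$ by $Q_p$, where $p=(m,u,v)$.

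**Definition 1.** The point $p^*=(m,v,u)$ and the level $Q_{p^*}$ are called *dual* to $p$ and $Q_p$. In the original parameters,
$$
\lambda^*=\sqrt2\,|\ell|,\qquad|\ell^*|=\lambda/\sqrt2,\qquad h^*=h+\tfrac12\lambda^2-\ell^2 .
$$

As in [1], a level is *typical* if it contains neither equilibria nor degenerate critical circles. On a Liouville torus the flow is linear. Its frequency vector in a basis of cycles is denoted by $\nu=(\nu_1,\nu_2)$, and $\rho=\nu_1/\nu_2$ is the *rotation function*. Two flows are *conjugate* if a homeomorphism takes one to the other and preserves time. They are *smoothly orbitally equivalent* if a $C^\infty$-diffeomorphism takes trajectories to trajectories. Primes always mark the objects of a second system and never denote derivatives.

It is shown in [1] that the typical levels are connected, fill 29 chambers and give nine groups of identical molecules. The atoms are $A,B,A^*,C_2$, and only the chamber $\mathbb A_1$ has no saddle atom. The marks were calculated by Morozov [3] for $\ell=0$ and by Slavina [4] in general, with 29 classes of Liouville equivalence as the result; see also the survey [5]. These invariants describe the foliation into tori but not the motion on it. The general theory of orbital equivalence and conjugacy is due to Bolsinov and Fomenko [6]. We know of no such classification for the gyrostat.

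The aim of this paper is to obtain one. For $\lambda>0$ we prove that $p$ is a complete invariant of conjugacy (Theorem 2) and, outside $\mathbb A_1$, of smooth orbital equivalence (Theorem 3). The exception of $\mathbb A_1$ is necessary (Theorem 4). The frequencies on dual levels are nevertheless proportional up to a rational transformation (Theorem 1).

The Lax pair below is that of [7]. Dual Prym varieties and the bigonal construction [8] were applied to the Kowalevski problem in [9, 10]. We have not found in the literature the fact that the dual curve belongs to another real gyrostat of the same family. The transcendence argument of § 4 follows the method of Ax [11] in the form given to it in [12].

## § 1. The spectral curve and its dual

Put $\tilde s=1/(2s)$ and
$$
\begin{aligned}
a&=s+\tilde s-m,\\
b&=(s-m)^2+2us-2v\tilde s+\tfrac12(1-m^2)+w,\\
b^*=a^2-b&=(\tilde s-m)^2+2v\tilde s-2us+\tfrac12(1-m^2)-w .
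\end{aligned}\tag{1.1}
$$
The substitution $(s,p,w)\mapsto(\tilde s,p^*,-w)$ preserves $a$ and exchanges $b$ and $b^*$.

Let $n=\lambda-\omega_3$, and let $\widehat{\mathbf M}$ be the matrix of the operator $\mathbf M\times$. Introduce the $3\times2$ matrices $E=(\mathbf e_1,\mathbf e_2)$ and $\Phi=(\Phi_1,\Phi_2)=(\boldsymbol\alpha/z+2z\mathbf e_1,\ 2z\mathbf e_2)$, and put
$$
\Lambda=\begin{pmatrix}\widehat{\mathbf M}&\Phi\\ \Phi^T&nJ\end{pmatrix},\qquad
\Lambda_0=\begin{pmatrix}\widehat{\boldsymbol\omega}&zE\\ zE^T&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
The blocks of the equation $\dot\Lambda=[\Lambda,\Lambda_0]$ give (0.1) and $\dot n=-\alpha_2$. The terms proportional to $z$ cancel because $\mathbf M-2\boldsymbol\omega=n\mathbf e_3$.

With $s=2z^2$, the characteristic polynomial of $\Lambda$ is $t(t^4-4at^2+4b)$. Indeed, $\operatorname{tr}\Lambda^2=8a$, and the sum of the principal minors of order four is
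$$
|n\mathbf M+\Phi_1\times\Phi_2|^2-(\mathbf M\cdot\Phi_1)^2-(\mathbf M\cdot\Phi_2)^2=4\Bigl[(s-m+u)^2-\frac vs+1-k\Bigr]=4b .
$$
Putting $t=\sqrt2\mu$, we obtain the curve
$$
F=\mu^4-2a\mu^2+b=0.\tag{1.2}
$$
Let $C=C_{p,w}$ be its smooth compact model. We call a value $w$ *singular* if one of the cubic polynomials $sb$, $\tilde sb^*$ has a multiple root. Let $V$ be the part of $H_1(C;\mathbb Q)$ that is anti-invariant under $\mu\mapsto-\mu$. Differentiating $\mu\,ds/s$ with respect to $w$ and $m$ gives the anti-invariant forms
$$
\eta_w=-\frac{ds}{4s\mu(\mu^2-a)},\qquad \eta_m=2\chi\,\eta_w,\qquad\chi=\mu^2-s+\frac m2 .
$$

Suppose that $u>0$ and $w$ is non-singular. On the elliptic curve $(y-a)^2=b^*$ the function $y=\mu^2$ has three simple zeros, a simple pole over $s=0$ and a double pole over $s=\infty$. Hence $C$ has genus 3, and $V$ is a four-dimensional symplectic space.

The form $\eta_w$ is holomorphic on $C$. It has a double zero at the first pole of $y$ and simple zeros at the two points over the second. These zeros cancel the poles of $\chi$. So $\eta_w,\eta_m$ are a basis of the anti-invariant holomorphic forms.

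Let $\pm\mu_1,\pm\mu_2$ be the roots of (1.2). The numbers $(\mu_1\pm\mu_2)/\sqrt2$ satisfy $\mu^4-2a\mu^2+b^*=0$. Thus
$$
(s,\mu_1)\longmapsto\bigl(\tilde s,(\mu_1+\mu_2)/\sqrt2\bigr)+\bigl(\tilde s,(\mu_1-\mu_2)/\sqrt2\bigr)
$$
is a correspondence from $C_{p,w}$ to $C_{p^*,-w}$. It induces a map $\theta:V\to V^*$, where the asterisk refers to the dual curve.

Applied twice, the correspondence takes the point $\mu_1$ to $2[\mu_1]+[\mu_2]+[-\mu_2]$, and so it acts on $V$ as multiplication by 2. Hence $\theta$ is an isomorphism of rational Hodge structures. Since $d\tilde s/\tilde s=-ds/s$, we have
$$
\oint_{\theta\gamma}\eta_w^*=\sqrt2\oint_\gamma\eta_w,\qquad\oint_{\theta\gamma}\eta_m^*=-\sqrt2\oint_\gamma\eta_m .
$$
In particular, $\eta_w,\eta_m$ are a basis also when $u=0$, $v>0$.

Define the class $X\in V\otimes\mathbb R$ by
$$
\oint_X\eta_w=0,\qquad\oint_X\eta_m=\sqrt2 .\tag{1.3}
$$
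The preceding formulas give
$$
\theta X=-\sqrt2\,X^*.\tag{1.4}
$$

**Proposition 1.** *Let $(u,v)\ne(0,0)$. For a family of Liouville tori in $Q_p$ over an interval of non-singular values of $w$, there are constant classes $\gamma_1,\gamma_2\in V$ such that $X=\nu_1\gamma_1+\nu_2\gamma_2$.*

P r o o f. We use the usual eigenvector argument [7]. Fix a torus $T$, and let $\mathcal X$ be the smooth part of the component of the complex integral level that contains it.

Normalize the eigenvector $\psi$ of $\Lambda$ by $\langle l,\psi\rangle=1$, where $l$ is a generic covector. It is meromorphic on the double cover of $C$ with coordinates $(z,\mu)$. For a generic point of $\mathcal X$ it has no poles over $z=\infty$. Projecting its poles to $C$ and applying the Abel map, we obtain a rational map from $\mathcal X$ to the Jacobian of $C$. By Weil's theorem, a rational map from a smooth variety to an abelian variety is regular everywhere.

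The Lax equation gives $\dot\psi+\Lambda_0\psi=f\psi$ with $f=\langle l,\Lambda_0\psi\rangle$. At a pole of $\psi$, the residue of $f$ is the velocity of this pole times its multiplicity. Over $z=\infty$ we have $f=\mu/\sqrt2+O(1)$, because $\Lambda-2\Lambda_0$ is bounded there. By the residue theorem, a holomorphic form $\eta$ takes the value
$$
-\sqrt2\sum_{s=\infty}\operatorname{Res}\,\mu\eta
$$
on the velocity of the Abel image.

The sum of $\mu^2$ over the four sheets is $4a$. So the traces of $\mu\eta_w$ and $\mu\eta_m$ are $0$ and $-2\,ds/s$, and the values in question are $0$ and $-2\sqrt2$. Averaging over $T$, we see that the image of the class $\nu\in H_1(T;\mathbb R)$ has the same periods. The anti-invariant part of this image is therefore $-2X$.

This gives $\gamma_1,\gamma_2$ for each $w$. As $V$ is countable, one pair serves for uncountably many $w$. By analyticity it serves for the whole interval. $\square$

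## § 2. The monodromy

In this section $u>0$, and $w$ runs over the complex line. We begin with large $w$. Put $w=-r^4$ and $\varepsilon=r^{-2}$, and write
$$
b=\tfrac12a^2+b_1+w,\qquad b_1=\tfrac12(s^2-\tilde s^2)+(2u-m)s-(2v-m)\tilde s .
$$
Over the circle $|s|=1$ the curve has four branches, obtained from
$$
\mu=r+\frac a{2r}-\frac{b_1}{4r^3}+O(r^{-5})
$$
by the substitutions $r\mapsto i^jr$. Let $\beta(r)$ be the lift of the circle to this branch. Put
$$
\beta_1=\tfrac12[\beta(r)-\beta(-r)],\qquad\beta_2=\tfrac12[\beta(ir)-\beta(-ir)],\qquad\beta_\pm=\tfrac12(\beta_1\mp i\beta_2).
$$
The Laurent polynomial $b_1$ has no constant term. Hence
$$
I_+=\frac1{2\pi i}\oint_{\beta_+}\mu\frac{ds}s=r+O(r^{-7}),\qquad I_-=\frac1{2\pi i}\oint_{\beta_-}\mu\frac{ds}s=-\frac m{2r}+O(r^{-5}).
$$
The classes $\beta_1,\beta_2$ span a Lagrangian plane $U\subset V$. The monodromy at infinity acts on $U$ by a quarter turn. The holomorphic forms dual to $\beta_\pm$ are, up to the factor $2\pi i$,
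$$
\begin{aligned}
\zeta_+&=-4r^3\Bigl[(1+O(w^{-1}))\,\eta_w+\Bigl(\frac m{4w}+O(w^{-2})\Bigr)\eta_m\Bigr],\\
\zeta_-&=-2r\bigl[(1+O(w^{-1}))\,\eta_m+O(w^{-1})\,\eta_w\bigr].
\end{aligned}\tag{2.1}
$$

Complete $\beta_1,\beta_2$ to a rational symplectic basis. Regard the period matrix $\tau$ as a symmetric bilinear form on the holomorphic forms, with components $\tau_{++},\tau_{+-},\tau_{--}$ in the basis $\zeta_\pm$. Note that $\tau_{+-}$ is a fixed real multiple of the trace of the period matrix. Finally, put $\kappa=\partial_wI_-/\partial_wI_+$.

**Proposition 2.** *After multiplying $\tau$ by a purely imaginary constant independent of $p$, we have*
$$
\begin{gathered}
\kappa=\tfrac12m\varepsilon+O(\varepsilon^3),\qquad d\tau_{+-}=\bigl(\varepsilon^{-1}+O(\varepsilon)\bigr)d\varepsilon,\\
d\tau_{++}=\bigl(m+\tfrac12(u+v)+O(\varepsilon^2)\bigr)d\varepsilon,\qquad d\tau_{--}=\bigl(\tfrac12(v-u)+O(\varepsilon^2)\bigr)d\varepsilon .
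\end{gathered}\tag{2.2}
$$
*The limit $\tau_0(p)=\lim(\operatorname{Re}\tau_{+-}-\ln|\varepsilon|)$ satisfies $\tau_0(tp)=\tau_0(p)$ for all $t>0$.*

P r o o f. The formula for $\kappa$ follows from the expansions of $I_\pm$.

By Rauch's formula [13], the variation of $\tau(\eta,\tilde\eta)$ is a numerical constant times $\sum\delta s_j\operatorname{Res}(\eta\tilde\eta/ds)$. The sum is over the moving ramification points of $s:C\to\mathbb P^1$. There is one such point over each root of $b$, with $\chi=m/2-s$. There are two over each root of $b^*$, with $\chi=\tilde s-m/2$. Let $D=s\,d/ds$. For $\eta=f\eta_w$ and $\tilde\eta=\tilde f\eta_w$, the variation is proportional to
$$
\sum_{b=0}\frac{f\tilde f\,\delta b}{a\,(Db)^2}+\sum_{b^*=0}\frac{f\tilde f\,\delta b^*}{a\,(Db^*)^2}.\tag{2.3}
$$
Let $S_j$ be this sum for $f\tilde f=\chi^j$ and $\delta=\partial_w$, so that $\delta b=1$ and $\delta b^*=-1$.

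Two roots of $b$ have the form $s=m-u+\varsigma+O(\varsigma^{-1})$ with $\varsigma=\pm r^2$. Each of them contributes
$$
\frac{(-1)^j}4\,\varsigma^{\,j-5}\Bigl[1+\frac{3u-2m+j(m/2-u)}{\varsigma}+O(\varsigma^{-2})\Bigr].
$$
For $v>0$ there is a third root $s\sim v/w$, which contributes $(m/2)^j\,2v/w^3+O(w^{-4})$. For $j=0,1,2$, the first sum in (2.3) therefore has the leading terms
$$
\frac{m-\frac32u+2v}{w^3},\qquad-\frac1{2w^2},\qquad\frac{u-m}{2w^2}.
$$
The second sum is obtained by duality, which also changes the sign of $\chi$. Together they give
$$
S_0=\frac{4m+u+v}{2w^3}+O(w^{-4}),\qquad S_1=-\frac1{w^2}+O(w^{-3}),\qquad S_2=\frac{u-v}{2w^2}+O(w^{-3}).
$$
By (2.1), the leading terms of the $w$-derivatives of $\tau_{++},\tau_{+-},\tau_{--}$ are proportional to
$$
16r^6\Bigl(S_0+\frac mwS_1\Bigr),\qquad16r^4S_1,\qquad16r^2S_2 .
$$
Substituting $w=-\varepsilon^{-2}$ and dividing by $-32$, we get (2.2). The normalizing constant is imaginary because a full turn of $r$ adds a real matrix to the period matrix.

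Now take $\delta=m\partial_m+u\partial_u+v\partial_v$ in (2.3). At all the roots, $\zeta_\pm/\eta_w=O(r^3)$. At the four roots where $s$ or $\tilde s$ has order $r^2$, the denominator has order $r^{10}$ and $\delta b,\delta b^*=O(r^2)$. At the remaining roots, the denominator has order $r^{12}$ and $\delta b,\delta b^*=O(r^4)$. Thus $\delta\tau_{+-}=O(r^{-2})$, locally uniformly along the ray through $p$. This proves the last statement. $\square$

At a singular value, let $N$ be the logarithm of the unipotent part of the local monodromy. We identify $N$ with the quadratic form $\langle Nx,x\rangle$, that is, with an element of the symmetric square of $V$. By (2.2), at infinity $N$ has rank 2 and image $U$, and it is proportional to $\beta_1^2+\beta_2^2=4\beta_+\beta_-$.

**Proposition 3.** 1) *If $m\leqslant0$, the monodromy about each finite singular value is unipotent.*

2) *If $N$ has rank 2 at a finite value $w_0$, then both $sb$ and $\tilde sb^*$ have a root of multiplicity exactly two at $w_0$, and*
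$$
N=\pm\bigl(n_0\delta_1^2+\tfrac12\delta_2^2\bigr),\qquad\delta_1,\delta_2\in V .
$$
*Here $n_0=2$ if $v=0$ and the double root of $sb$ is $s=0$. Otherwise $n_0=1$.*

P r o o f. The singular points of the limit curve lie over the multiple roots, and each cubic has at most one such root. There are the following possibilities.

Let $a\ne0$ at the root. A double root of $b$ gives one node, with an anti-invariant vanishing cycle $\delta_1$. A double root of $b^*$ gives two nodes exchanged by the involution. If $\delta_2$ is the difference of their vanishing cycles, they contribute $\delta_2^2/2$ on $V$. Triple roots give cusps.

If $v=0$ and the root is $s=0$, the local equation is, up to a non-vanishing factor,
$$
\mu^2=s\,[\,w-w_0+2(u-m)s+s^2\,].
$$
For $u\ne m$ this is a node, and the monodromy is the square of the Dehn twist. For $u=m$ it is a cusp.

If $a=0$ at the root, then the root is multiple for both $b$ and $b^*$. The curve has a single singular point, of type $A_3$, $A_5$, $D_4$ or $E_6$, with at most three branches.

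In all these cases a power of the monodromy is a product of twists about the boundary circles of the Milnor fibres, one circle for each branch. Only a pair of branches exchanged by the involution gives an anti-invariant class. So cusps contribute nothing to the rank of $N$, and a point with $a=0$ contributes at most 1. This proves 2).

Let $m\leqslant0$. A triple root of $sb$ would equal $\frac23(m-u)<0$ and have the cube $v\geqslant0$. A triple root of $\tilde sb^*$ would equal $\frac23(m-v)\leqslant0$ and have the cube $u>0$. Both are impossible.

A multiple root with $a=0$ would satisfy $s+\tilde s=m$ and $us+v\tilde s=\frac12$. Since $s\tilde s=\frac12$, the numbers $s,\tilde s$ would be either both negative or complex conjugate with real part $m/2$. Neither is compatible with the second equation. Hence all the singular points are nodes, which proves 1). $\square$

We use two theorems of Deligne [14, §§ 4.1, 4.2] on a smooth projective family over an algebraic curve. The identity component of the Zariski closure of the monodromy group is semisimple. The Hodge components of a flat morphism between the cohomologies of two such families are flat.

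**Remark 1.** A flat morphism between two of our local systems, pulled back to a common algebraic curve, preserves the Hodge decomposition. Indeed, the image of its component of type $(1,-1)$ is a flat subbundle of holomorphic forms. It lies in the kernel of $d\tau$, which is zero by (2.2). The component of type $(-1,1)$ vanishes by complex conjugation.

**Proposition 4.** *For every $p$ with $u>0$, the monodromy group of $V$ is Zariski dense in $Sp_4(\mathbb C)$.*

P r o o f. Let $G$ be its closure, and suppose that $G\ne Sp_4$. The identity component $G^0$ is semisimple and contains a unipotent element with two Jordan blocks of size two. Up to conjugation, the only such proper connected subgroups are $SL_2\times SL_2$ and its diagonal. So $G^0$ preserves two orthogonal symplectic planes.

If $m\leqslant0$, then $G=G^0$, since the monodromy group is generated by unipotent elements. All the eigenvalues of the monodromy at infinity are $\pm i$. An element of $SL_2\times SL_2$ with such eigenvalues has finite order, which contradicts $N\ne0$.

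Let $m>0$. As $G^0$ is defined over $\mathbb R$, it commutes with a real, self-adjoint, non-scalar operator. This operator is flat on a finite cover, and by Remark 1 it acts on the holomorphic forms:
$$
\zeta_+\mapsto x\zeta_++y\zeta_-,\qquad\zeta_-\mapsto\bar y\zeta_++\bar x\zeta_- .
$$
It is self-adjoint for $d\tau$, so that
$$
x\,d\tau_{+-}+y\,d\tau_{--}=\bar y\,d\tau_{++}+\bar x\,d\tau_{+-}.
$$
By (2.2), $x$ is real and $y(v-u)=\bar y(2m+u+v)$. Since $m>0$, it follows that $y=0$. The operator is then scalar, a contradiction. $\square$

In particular, $\eta_w$ has no identically vanishing period over a non-zero class. By (1.3), the classes $\gamma_1,\gamma_2$ of Proposition 1 are therefore independent, and the function
$$
\rho=-\oint_{\gamma_2}\eta_w\Big/\oint_{\gamma_1}\eta_w\tag{2.4}
$$
is non-constant on every family of tori. By duality, the same holds for $u=0$, $v>0$.

## § 3. The dual levels

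**Theorem 1.** *Let $(\lambda,\ell)\ne(0,0)$.*

1) *The levels $Q_p$ and $Q_{p^*}$ are empty or non-empty simultaneously, and $w$ runs over opposite segments on them.*

2) *Let Liouville tori $T\subset Q_p$ and $T^*\subset Q_{p^*}$ correspond to the values $w$ and $-w$. Then*
$$
\nu^*=\sqrt2\,G\nu,\qquad G\in GL_2(\mathbb Q),
$$
*and $G$ is constant along the families of tori.*

P r o o f. Let $uv>0$ and put $d(p)=\inf_{s<0}(b-w)$. The infimum is attained at the only negative critical point $s_1$ of $b$, and $m-s_1=u+v/(2s_1^2)>0$. Let $s_2<0$ be the same point for $p^*$.

By [1, § 4], the maximum of $K$ on a typical level is attained on the critical subsystem $\mathcal M_1$ with negative parameter $s$, and the minimum on $\mathcal M_2$. The equations of the corresponding bifurcation surfaces say exactly that $b$, respectively $b^*$, has a negative double root. Thus $w$ runs over $[-d(p),d(p^*)]$. By compactness and the density of typical points, this holds for all non-empty levels.

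The length $d(p)+d(p^*)$ vanishes on the lowest level, which is a point. Its derivative with respect to $m$ is $2(m-s_1)-2s_2>0$. Hence $Q_p$ is non-empty if and only if this length is non-negative, and this condition is self-dual. The case $uv=0$ follows by continuity.

To prove 2), combine Proposition 1 with (1.4):
$$
\nu_1\theta\gamma_1+\nu_2\theta\gamma_2=-\sqrt2\,(\nu_1^*\gamma_1^*+\nu_2^*\gamma_2^*).
$$
The rotation functions are non-constant. So the two sides span the rational planes generated by $\theta\gamma_i$ and by $\gamma_i^*$, and these planes coincide. This gives the matrix $G$. The relation extends to the singular values of $w$ by analyticity. $\square$

**Remark 2.** The classical Kowalevski top with area constant $\ell$ is dual to the gyrostat with zero area constant and $\lambda^2=2\ell^2$. Linearizing (0.1) at the lowest level gives a simple check. The squared frequencies are $\frac12$ and $1+\ell^2$ for the top, and $1$ and $\frac12+\frac14\lambda^2=\frac12(1+\ell^2)$ for the gyrostat.

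In § 5 we need the exact relation between the periods of the extremal circles.

**Proposition 5.** *Let $p$ and $p^*$ be typical and $uv>0$. Denote by $T_{\max}$ and $T_{\min}$ the periods of the circles on which $K$ is maximal and minimal. Then $T_{\min}(p^*)=\sqrt2\,T_{\max}(p)$.*

P r o o f. By [1, § 2], the motion on $\mathcal M_1$ is given by
$$
\dot\omega_3^2=R(\omega_3)=1-\bigl(\tfrac12\omega_3^2+q-h\bigr)^2-q(\omega_3-\lambda)^2,\qquad q=\frac{\ell^2}{s^2},\quad h=q+s+\frac{\lambda^2}2 .
$$
With $\varkappa^2=\ell^2+\lambda^2s^2$ and $\varrho^2=1-2\varkappa^2/s$, the equation of motion on $\mathcal M_2$ can be written as
$$
\dot x^2=\frac s8\Bigl[\Bigl(1-x^2+\frac\lambda\varkappa(1+x^2)\Bigr)^2+\Bigl(2\varrho x+\frac\ell{s\varkappa}(1+x^2)\Bigr)^2-(1+x^2)^2\Bigr].
$$

Represent a quartic as $\mathsf q(1,x,x^2)$, where $\mathsf q$ is a quadratic form in $x_0,x_1,x_2$. The polynomial
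$$
\Delta(t)=-4\det\bigl(\mathsf q+t(x_1^2-x_0x_2)\bigr)
$$
is its cubic resolvent. Up to a shift of $t$, it is equivalent to the two classical invariants of the quartic. For the two quartics above, the determinants are
$$
\begin{aligned}
\Delta_1(t)&=(t-\ell^2/s^2)(t^2-2st+1)-\lambda^2t^2,\\
8\Delta_2(t)&=(y-2\lambda^2s^2)(y^2-y/s+1)-2\ell^2y^2,\qquad y=2t+s .
\end{aligned}
$$
The substitution $(s,\lambda^2,2\ell^2)\mapsto(\tilde s,2\ell^2,\lambda^2)$ takes the right side of the second line to $\Delta_1(y)$. So the quartic of the minimal circles of $Q_{p^*}$ has the same invariants as $R/2$, where $R$ is the quartic of the maximal circles of $Q_p$.

The polynomial $R$ has no multiple roots. A real one would be an equilibrium, and a non-real one would make $R$ negative. A curve $y^2=f(x)$ with a real point, together with the form $dx/y$, is isomorphic over $\mathbb R$ to the Weierstrass curve determined by the invariants of $f$ [15]. All its real components have the same period. Replacing $R$ by $R/2$ multiplies this period by $\sqrt2$. $\square$

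## § 4. Classification up to conjugacy

From now on $u>0$ and $u'>0$.

**Definition 2.** A *correspondence* between $p$ and $p'$ consists of an irreducible algebraic curve $Z$, two non-constant rational functions $w,w'$ on it, and an isomorphism $g:V\to V'$ of the rational local systems pulled back to a Zariski open part of $Z$. We require $g^*\eta_w'$ to be proportional to $\eta_w$.

**Proposition 6.** *If a correspondence exists, then $p'=p$ or $p'=p^*$. If $p'\ne p$, then $w'=-w$ and $g$ is a rational multiple of $\theta$.*

P r o o f. By Proposition 4, $g$ multiplies the intersection form by a constant. By Remark 1, it preserves the holomorphic forms. We take $Z$ smooth and compact.

1\. Suppose first that $w$ and $w'$ have no common pole. At a pole of $w$ the function $w'$ takes a finite value, and $g$ takes $N$ to a multiple of $N'$. By Proposition 3, the rational forms $\beta_1^2+\beta_2^2$ and $n_0\delta_1^2+\frac12\delta_2^2$ are similar. Their discriminants then agree modulo squares, so $n_0=2$.

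Thus $v'=0$, and the double root of the first cubic is $s=0$. Omitting the primes, the second cubic is $\tilde s(\tilde s-m)^2+\tilde s-u$. Write its double root as $\tilde s=m-x$. Then
$$
u=\frac{(1+x^2)^2}{2x},\qquad m-u=\frac{x(1-x^2)}2,\qquad aD^2b^*=-\frac{x(1-3x^2)}2,
$$
where the last expression is evaluated at that root. The squared residues of $\eta_w$ at the two kinds of nodes are $1/(8(u-m))$ and $1/(8aD^2b^*)$, and $\delta_2$ encircles two nodes.

At infinity we have $\kappa\to0$, so the limit direction of $\eta_w$ is isotropic for $N$. The same must hold for $2\delta_1^2+\frac12\delta_2^2$. This means $m-u=aD^2b^*$, that is, $x^2=\frac12$. Since $u>0$, we get $x=1/\sqrt2$, and the point $p'$ is determined uniquely. The same argument at a pole of $w'$ shows that $p$ is this point too. Hence $p=p'$.

2\. Now consider a common pole. Here $gU=U'$, and $g$ takes $\beta_+\beta_-$ to a multiple of $\beta'_+\beta'_-$. It cannot exchange the two factors, because both $\kappa$ and $\kappa'$ tend to zero. As $g$ is real,
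$$
g\beta_+=e\beta_+',\qquad g\beta_-=\bar e\beta_-'
$$
for some $e\in\mathbb C$. Put $\iota=e/\bar e$. The two period matrices are related by the change of basis $g|_U$, a real factor and the addition of a real matrix. So for some real $\sigma\ne0$,
$$
\begin{gathered}
\kappa'=\iota\kappa,\qquad d\tau'_{++}=\sigma\iota\,d\tau_{++},\qquad d\tau'_{--}=\sigma\iota^{-1}d\tau_{--},\\
d\tau'_{+-}=\sigma\,d\tau_{+-},\qquad\operatorname{Re}\tau'_{+-}=\sigma\operatorname{Re}\tau_{+-}.
\end{gathered}\tag{4.1}
$$

Since $u>0$, the numbers $m$ and $m+\frac12(u+v)$ do not vanish together. By (2.2), the pair $(\kappa,\ \tau_{++}-\tau_{++}|_{\varepsilon=0})$ has order exactly one in $\varepsilon$. The same is true for $p'$. Hence $\varepsilon'/\varepsilon$ has a finite non-zero limit $\xi$, and $\sigma=1$. The leading terms in (4.1) give
$$
\xi m'=\iota m,\qquad\xi(u'+v')=\iota(u+v),\qquad\xi(v'-u')=\iota^{-1}(v-u).\tag{4.2}
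$$
It follows that $t=\iota/\xi$ is positive and that $p'=tp$ or $p'=tp^*$. In the second case we compose $g$ with the duality of the second system and so reduce it to the first.

For $p'=tp$, the last equation in (4.1) and Proposition 2 give $\ln|\xi|=\tau_0(p)-\tau_0(tp)=0$. Hence $t=1$.

3\. It remains to show that for $p'=p$ and $u\ne v$, in the presence of a common pole, $w'=w$ and $g$ is scalar. Equations (4.2) give $\xi=\iota=\pm1$, so $w'/w\to1$. The form $d\tau_{+-}$ is invariant under $r\mapsto ir$, and hence $\exp(2\tau_{+-})$ is a local coordinate on the $w$-line at infinity. By (4.1), its values at $w$ and $w'$ have a constant ratio. This ratio is 1, so $w'=w$. Then $g$ is scalar by Proposition 4. $\square$

We now show how correspondences arise from the dynamics. Complete $\eta_w,\eta_m$ to a symplectic frame of the anti-invariant de Rham cohomology, rational in $w$. Let $Y(w)\in Sp_4(\mathbb C)$ be the matrix of its periods over a symplectic basis of $V$, the rows corresponding to the cycles. It satisfies the Gauss–Manin equation $dY=Y\mathcal A(w)\,dw$ with a rational matrix $\mathcal A$. By Proposition 4, the graph of $Y$ is Zariski dense in $\mathcal P=\mathbb C\times Sp_4(\mathbb C)$.

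**Proposition 7.** *Let $f_1,f_2$ be algebraically independent rational functions on $\mathcal P$, where $f_1$ is the ratio (2.4) for independent classes $\gamma_1,\gamma_2\in V$. Let $f_1',f_2'$ and $\gamma_1',\gamma_2'$ be the same kind of data for $p'$. Suppose that a non-constant analytic germ $\varphi$ satisfies*
$$
f_i(w,Y(w))=f_i'\bigl(\varphi(w),Y'(\varphi(w))\bigr),\qquad i=1,2 .
$$
*Then there is a correspondence with $w'=\varphi(w)$ and $g\gamma_i=\gamma'_i$.*

P r o o f. Let $\mathcal Z\subset\mathcal P\times\mathcal P$ be the Zariski closure of the curve $(w,Y(w),\varphi(w),Y'(\varphi(w)))$. It dominates both factors, and the two relations give $\dim\mathcal Z\leqslant20$. Consider on it the $\mathfrak{sp}_4$-valued forms
$$
\Omega=(dY-Y\mathcal A\,dw)Y^{-1},\qquad\Omega'=(dY'-Y'\mathcal A'dw')Y'^{-1}.
$$
They satisfy the Maurer–Cartan equation and vanish along the curve.

Their common kernel on $\mathcal Z$ is generically one-dimensional. Indeed, it is non-zero along a Zariski dense curve. If it were two-dimensional, $\mathcal Z$ would contain the product of the two graphs, which is dense in $\mathcal P\times\mathcal P$.

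By the Maurer–Cartan equation, the image $\mathfrak h$ of $(\Omega,\Omega')$ does not change along the kernel. It is therefore constant on $\mathcal Z$, and the same equation shows that it is a Lie subalgebra of $\mathfrak{sp}_4\oplus\mathfrak{sp}_4$. It projects onto both summands and has dimension at most 19. So it is the graph of an automorphism, which is inner: $\Omega'=g_0\Omega g_0^{-1}$.

For $\mathcal R=Y^{-1}g_0^{-1}Y'$ we obtain on $\mathcal Z$
$$
d\mathcal R=\mathcal R\mathcal A'dw'-\mathcal A\mathcal R\,dw .
$$
Thus $\mathcal R$ is algebraic over $\mathbb C(w,w')$. If $w,w'$ were independent, $\mathcal R^{-1}$ would be an algebraic solution of the Gauss–Manin equation, contrary to Proposition 4. Hence $\varphi$ and $\mathcal R$ are algebraic functions of $w$.

The identity $Y'=g_0Y\mathcal R$ now defines an isomorphism $g$ of the complex local systems over an algebraic curve $Z$. By Proposition 4, the space of flat morphisms is one-dimensional, so $g$ is a complex multiple of a rational isomorphism.

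Put $\delta_i=g^{-1}\gamma_i'$. Regard $x=\eta_w$ and $y=g^*\eta'_w$ as linear forms on $V\otimes\mathbb C$. The relation between $f_1$ and $f_1'$ reads
$$
x(\gamma_2)\,y(\delta_1)-x(\gamma_1)\,y(\delta_2)=0.\tag{4.3}
$$
By analytic continuation, it holds on the whole $Sp_4$-orbit of the pair $(x,y)$.

If $x,y$ were independent, this orbit would be dense in a quadric $\langle x,y\rangle=\mathrm{const}$. That is impossible, since the bilinear form in (4.3) has rank 2, whereas the symplectic form has rank 4. So $y$ is proportional to $x$.

Then $x(\gamma_2)x(\delta_1)=x(\gamma_1)x(\delta_2)$ for all $x$. By unique factorization, $\delta_i=\mathrm{const}\cdot\gamma_i$. After rescaling, $g\gamma_i=\gamma_i'$, and $g$ is rational. $\square$

**Theorem 2.** *Let $\lambda,\lambda'>0$, and let $c\ne0$ be real. Suppose that for each of uncountably many Liouville tori in $Q_p$ there is a Liouville torus in $Q_{p'}$ with $\nu'=cG\nu$ for some $G\in GL_2(\mathbb Q)$. Then either $p'=p$, or $p'=p^*$ and $c\in\sqrt2\,\mathbb Q$.*

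*In particular, the flows on two typical levels are conjugate if and only if*
$$
\lambda=\lambda',\qquad|\ell|=|\ell'|,\qquad h=h'.
$$

P r o o f. By countability, we may fix the two families of tori and the matrix $G$. Changing the classes $\gamma_i'$ by $G$, we may assume that $G$ is the identity.

The rotation functions are analytic and non-constant. So the pairs $(w,w')$ in question accumulate at a point with non-singular coordinates, near which the equation $\rho(w)=\rho'(w')$ defines an analytic function $w'=\varphi(w)$. By the identity theorem, $\nu'(\varphi(w))=c\,\nu(w)$ near this point.

Equations (1.3) express $\nu_1,\nu_2$ as rational functions of $Y$. They are algebraically independent. Indeed, a constant linear change of the pair $(\eta_w,\eta_m)$ extends to a symplectic change of frame, and such changes turn $\nu$ into an arbitrary non-zero vector.

Propositions 7 and 6 therefore apply, with $f_2=c\nu_2$ and $f_2'=\nu_2'$. If $p'\ne p$, then $p'=p^*$ and $g=t\theta$ with $t\in\mathbb Q$. By (1.4),
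$$
X^*=c\,gX=-ct\sqrt2\,X^*,
$$
so $c\in\sqrt2\,\mathbb Q$.

A conjugacy of typical levels takes each non-resonant torus, being the closure of a trajectory, to a Liouville torus. It transforms the frequency vector by a matrix from $GL_2(\mathbb Z)$. This is the case $c=1$, so $p'=p$. The converse is clear. $\square$

The proof shows that a conjugacy between arbitrarily thin invariant neighborhoods of two tori already implies $p=p'$.

## § 5. Smooth orbital classification

**Theorem 3.** *Let $Q_p$ and $Q_{p'}$ be typical levels with $\lambda,\lambda'>0$, and let $p$ lie outside the chamber $\mathbb A_1$. The flows on them are smoothly orbitally equivalent if and only if $p=p'$.*

P r o o f. Let $\Psi$ be an equivalence. The non-resonant tori are dense, so $\Psi$ takes the leaves of the Liouville foliation to leaves. It takes critical circles to critical circles, since these are the sets where the leaves are not surfaces. In bases of cycles matched by $\Psi$, the rotation functions agree. The molecule is connected and contains a saddle atom, so each edge has a saddle atom at one of its ends.

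1\. Fix an edge and such an atom, lying on the level $w=w_0$. Put $x=|w-w_0|$. By [16, Proposition 3.1], one action variable is smooth across the atom. The other has the form $\psi\,\mathcal F\ln\mathcal F+\phi$, where $\mathcal F$ is a defining function of the bifurcation curve, $\psi,\phi$ are smooth, and $\psi\ne0$.

Up to sign, $\rho$ is the ratio of the $k$-derivatives of the actions. By (2.4), it is also a ratio of two periods. Each period is a polynomial in $\ln x$ whose coefficients are convergent Puiseux series in $x$ [17]. In particular, $\rho$ grows at most as a power of $1/x$. Consequently,
$$
\rho=x^{-j}\bigl(\psi_1(x)\ln x+\psi_0(x)\bigr),\qquad j\geqslant0,\quad\psi_1(0)\ne0,\tag{5.1}
$$
with smooth real $\psi_0,\psi_1$.

Multiply (5.1) by the period in the denominator of (2.4) and compare the two highest powers of $\ln x$. This shows that the Taylor series of $\psi_1$ and $\psi_0$ converge. Both sides are then determined by their asymptotic expansions, so we may take $\psi_0,\psi_1$ analytic. The form (5.1) holds in every basis in which $\rho\to\infty$, and hence also for $\rho'$.

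Restrict $\Psi$ to a transversal through a regular point of the singular leaf. We see that the induced map $x'=\varphi(x)$ is smooth up to $x=0$, with a non-zero derivative there. Let $\widehat\varphi$ be its Taylor series. Compare the logarithmic and the power terms in $\rho(x)=\rho'(\varphi(x))$. We obtain the formal identities
$$
x^{-j}\psi_1=\widehat\varphi^{\,-j'}\psi_1'(\widehat\varphi),\qquad x\exp\frac{\psi_0}{\psi_1}=\widehat\varphi\,\exp\frac{\psi'_0(\widehat\varphi)}{\psi'_1(\widehat\varphi)} .
$$
By the second identity, $\widehat\varphi$ converges. The two identities then give $\rho=\rho'\circ\widehat\varphi$. Since $\rho'$ is strictly monotone near zero, $\varphi=\widehat\varphi$ there.

Continue the equality $\rho=\rho'\circ\varphi$ once around $x=0$. This gives a second relation, $\tilde\rho=\tilde\rho'\circ\varphi$, where
$$
\tilde\rho=\rho+2\pi i\,x^{-j}\psi_1
$$
is the ratio (2.4) for the images of $\gamma_1,\gamma_2$ under the monodromy.

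These images span a plane different from that of $\gamma_1,\gamma_2$. Otherwise $\tilde\rho$ would be a fractional linear function of $\rho$ with rational coefficients, and hence real for $x>0$. So $\rho$ and $\tilde\rho$ are algebraically independent functions on $\mathcal P$, and the same holds for $p'$. By Propositions 7 and 6, $p'=p$ or $p'=p^*$.

2\. Suppose that $p'=p^*\ne p$; then $uv>0$. On each edge, near its saddle end, Proposition 6 gives $w'=-w$ and $g=t\theta$ with $t$ rational. The equality $w'=-w$ extends to the whole edge, because $\rho'$ is strictly monotone on a one-sided neighborhood of every point. By (1.4) and analyticity, $\nu=c\,\nu'$ on the edge, with $c$ constant.

We claim that $c$ is the same for all edges. The map $\Psi$ takes the first vector field to the second one multiplied by a continuous function $f$ without zeros. Evaluating both fields on the angle forms of the image torus shows that $c$ is the mean of $f$ over the torus with respect to the invariant measure. The mean of $f$ over a critical circle is $\pm T'/T$, the ratio of the periods.

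When a torus tends to an atom, its invariant measure concentrates on the critical circles of this atom. The atoms $A$, $B$ and $A^*$ have one critical circle. The two circles of $C_2$ are the components $y>0$ and $y<0$ of one curve $y^2=Z(x)$ [1, § 2], so their periods are equal. Thus $c=\pm T'/T$ on every edge adjacent to the atom. Since the molecule is connected, the claim follows.

Because $w'=-w$, the map $\Psi$ takes the maximum of $K$ to the minimum of $K'$, and the minimum to the maximum. Proposition 5, applied to $p$ and to $p^*$, gives
$$
|c|=\frac{T_{\min}(p^*)}{T_{\max}(p)}=\sqrt2,\qquad|c|=\frac{T_{\max}(p^*)}{T_{\min}(p)}=\frac1{\sqrt2}.
$$
This contradiction proves the theorem. $\square$

**Theorem 4.** *The chamber $\mathbb A_1$ contains an open set filled with curves along which the flows are smoothly orbitally equivalent but pairwise non-conjugate.*

P r o o f. For $\lambda=\ell=0$, take the longitude $\phi$ and the latitude $\vartheta$ on the Poisson sphere. Then
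$$
H=\tfrac12p_\phi^2+\tfrac14p_\vartheta^2+\tfrac14p_\phi^2\tan^2\vartheta-\cos\vartheta\cos\phi .
$$
At the minimum the frequencies are $1$ and $1/\sqrt2$. The quartic part of $H$ is $\frac14(p_\phi^2-\phi^2)\vartheta^2-\frac1{24}(\phi^4+\vartheta^4)$. Averaging it, we obtain the normal form
$$
H=-1+I_1+\frac{I_2}{\sqrt2}-\frac{I_1^2}{16}-\frac{I_2^2}{32}+\dots,\qquad K=1-\sqrt2\,I_2+\dots
$$
So the minimum is a non-degenerate point of center–center type.

Apply the normal form theorem [18], treating $\lambda$ and $\ell$ as additional action variables. For small $\lambda,\ell$ it gives symplectic coordinates $z_1,z_2$, smooth in the parameters, in which $H$ is a smooth function of $I_j=|z_j|^2/2$. A level close to the minimum lies over an arc joining the two axes of the plane $(I_1,I_2)$, and belongs to $\mathbb A_1$. Along this arc, $d\rho/dI_1$ is close to $-\sqrt2/4$.

Suppose that two such levels have the same values of $\rho$ at the corresponding ends of their arcs. Matching the points with equal $\rho$ gives a diffeomorphism of the closed arcs, and the ratios $I_j'/I_j$ are smooth and positive. Then $z_j'=z_j\sqrt{I_j'/I_j}$ is a smooth orbital equivalence.

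The two end values define a smooth map from an open set of points $p$ with $uv>0$ to $\mathbb R^2$. On an open subset where its rank is constant, its fibres are filled with curves. By Theorem 2, the flows along these curves are pairwise non-conjugate. $\square$

Table 1 compares the classifications of the typical levels for $\lambda>0$.

**Table 1**

| Equivalence | Classes | Source |
|---|---|---|
| Identity of molecules | 9 | [1] |
| Liouville equivalence | 29 | [4] |
| Smooth orbital, outside $\mathbb A_1$ | one for each $(\lambda,\lvert\ell\rvert,h)$ | Theorem 3 |
| Smooth orbital, in $\mathbb A_1$ | some classes contain curves | Theorem 4 |
| Topological conjugacy | one for each $(\lambda,\lvert\ell\rvert,h)$ | Theorem 2 |

We have not listed all the smooth orbital classes inside $\mathbb A_1$, nor the classes of merely continuous orbital equivalence. Both questions require the local extrema of the rotation functions, which the method above does not determine.
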